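\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DTC}{\textsc{Deletion to $r$-Colorable}}
\newcommand{\OCT}{\textsc{Odd Cycle Transversal}}
\newcommand{\SAT}{\textsc{CNF-SAT}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tctd}{tc-td}

\title{A short proof of the tight modulator lower bounds\\ for Deletion to $r$-Colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hegerfeld and Kratsch determined the complexity of \DTC{}, $r\ge2$, in two restricted settings. Under the Strong Exponential-Time Hypothesis, the optimal base of the running time is $r+1$ when the parameter is the size of a modulator to treewidth $r$. It is $2^r$ when the modulator is measured in twinclasses.

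We prove both lower bounds by one short reduction with one kind of gadget. Truth assignments are encoded by color patterns that have the same number of deletions and remain distinct when the colors are renamed. A single $r$-clique can then test a whole pattern, and the same test controls the number of deletions. The palette clique, the list constraints, and the structure, color-set and decoding gadgets of the original proof all become unnecessary. The reduction accepts clauses of any length.
\end{abstract}

\section{Introduction}

Many hard graph problems can be solved in time $\Oh^*(c^k)$, where $k$ measures the structure of the input and $\Oh^*$ hides polynomial factors. A lower bound that matches the base $c$ is most informative when it holds on very simple graphs, because it then shows which structure causes the cost. Hegerfeld and Kratsch~\cite{HK} obtained two such bounds, under the Strong Exponential-Time Hypothesis (SETH), for \DTC{}. Here $r$ is fixed, and the question is whether deleting at most $b$ vertices from a graph $G$ can make it $r$-colorable. The case $r=2$ is \OCT{}. This paper gives a simpler proof of both bounds.

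\paragraph{Sparse setting.}
The first bound concerns graphs in which a single vertex set $X$, the modulator, leaves treewidth at most $r$ when it is removed. It extends to the treedepth $\td(G)$.

\begin{theorem}[\cite{HK}]\label{thm:sparse}
Let $r\ge2$ and $\eps>0$. Unless SETH is false, \DTC{} cannot be solved in time $\Oh^*((r+1-\eps)^{|X|})$, where $X$ is a given modulator to treewidth $r$, nor in time $\Oh^*((r+1-\eps)^{\td(G)})$.
\end{theorem}

\paragraph{Dense setting.}
In the second bound, a whole class of twins counts as one element of the modulator. It extends to the twinclass-treedepth $\tctd(G)$.

\begin{theorem}[\cite{HK}]\label{thm:dense}
Let $r\ge2$ and $\eps>0$. Unless SETH is false, \DTC{} cannot be solved in time $\Oh^*((2^r-\eps)^{|\mathcal X|})$, where $\mathcal X$ is a given twinclass-modulator to treewidth $r$, nor in time $\Oh^*((2^r-\eps)^{\tctd(G)})$.
\end{theorem}

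We obtain the two theorems as the cases $s=1$ and $s=r$ of one statement. An \emph{$s$-modulator of size $k$} consists of $k$ disjoint cliques, each formed by $s$ pairwise twins, whose removal leaves a graph of treewidth at most $r$.

\begin{theorem}\label{thm:main}
Let $r\ge2$, $1\le s\le r$, and $B=\sum_{\ell=0}^{s}\binom r\ell$. Suppose that, for some $\eps>0$, \DTC{} can be solved in time $\Oh^*((B-\eps)^k)$ when an $s$-modulator of size $k$ is given. Then there is a $\delta<1$ such that \SAT{} with $n$ variables and clauses of arbitrary length can be solved in time $\Oh^*(2^{\delta n})$. In particular, SETH is false.
\end{theorem}

\paragraph{Technical contribution.}
The proof in~\cite{HK} names the colors by means of a palette clique, which has to be protected from deletion. Structure gadgets, made of arrows and Haj\'os graphs, fix how many twinclasses lose each possible number of vertices. Color-set-gadgets read the twinclasses one at a time, decoding gadgets combine the readings, and further arrows carry the result to clause gadgets. The construction is then adapted to the sparse setting. Two changes remove most of this machinery.

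First, we never name the colors. We use at most one pattern from each orbit under color permutations, which loses only a factor $r!$. Any $r$-clique that survives can then act as its own palette, and its edges to the modulator test an entire pattern at once.

Second, a passed test already gives a lower bound on the number of deletions, however the clique is colored. The work of the structure gadgets is therefore done by adding the clauses $x\lor\lnot x$ to the formula. Only the total number of deletions in a block matters, so the pigeonhole principle replaces the multinomial estimates, and the value of $s$ plays no role in the argument.

The remaining ingredients are known. Grouping the variables and using an odd cycle as a disjunction come from Lokshtanov, Marx and Saurabh~\cite{LMS}. Fixing the number of deletions in slightly enlarged blocks goes back to Cygan et al.~\cite{Cygan} and is central to~\cite{HK}. From~\cite{HK} we also take deletion edges, critical graphs as disjunctions, and the repetition of a gadget until the budget cannot pay for breaking every copy. The arms of our gadget are a symmetric variant of their thick $r$-arrow. That arrow joins its whole clique to one twinclass, whereas we give the $r$ vertices of the clique different neighborhoods. No lemma from these papers is assumed.

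\paragraph{Related work.}
The base $3$ for \OCT{} parameterized by pathwidth was shown to be optimal in~\cite{LMS}, and Jacob et al.~\cite{Jacob} obtained the base $4$ for clique-width simultaneously with~\cite{HK}. For coloring without deletions, see Jaffke and Jansen~\cite{JJ} on modulators and Lampis~\cite{Lampis} on twinclasses and clique-width.

The closest later result is due to Esmer, Focke, Marx and Rz\k{a}\.zewski~\cite{EFMR}. They prove the lower bound with base $r+1$ for \emph{hubs}, that is, modulators that leave components of bounded size with boundedly many neighbors. These bounds may depend on $\eps$. Their statement neither bounds the remaining treewidth by $r$ nor concerns twinclasses, so it does not give the modulator bounds above. For $r\ge2$, our reduction yields their statement as well (Remark~\ref{rem:extra}).

Recent manuscripts by OpenAI and Anthropic claim subexponential algorithms for satisfiability at every fixed clause width; see the account in~\cite{After}. These would refute SETH and so make Theorems~\ref{thm:sparse} and~\ref{thm:dense}, read literally, vacuous. We make no use of these claims. The hypothesis that unrestricted \SAT{} has no $\Oh^*(2^{\delta n})$-time algorithm with $\delta<1$ remains open~\cite{MIT}, and all our lower bounds hold under it. The reduction in~\cite{HK} is stated for bounded width, although that restriction does not appear essential to it.

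\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:outline} explains the idea. Section~\ref{sec:lb} contains the complete proof, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$. To \emph{join} two vertex sets is to add all edges between them. A \emph{solution} on a graph $G$ is a map $\varphi\colon V(G)\to[r]\cup\{\bot\}$ that never gives both ends of an edge the same color from $[r]$. Vertices mapped to $\bot$ are \emph{deleted}, and their number is the \emph{cost} of $\varphi$. Thus \DTC{} asks for a solution of cost at most $b$.

\paragraph{Quotients and twins.}
Vertices $u$ and $v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. This is an equivalence relation, and its classes are the \emph{twinclasses}. Keeping one vertex of each twinclass gives an induced subgraph of $G$, which is isomorphic to the \emph{quotient} of $G$ by its twinclasses.

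\subsection{Graph Parameters}

We use the standard notion of a tree decomposition, and recall that every clique lies in some bag. A \emph{modulator to treewidth $r$} is a set of vertices whose removal leaves treewidth at most $r$. A \emph{twinclass-modulator} is a set of twinclasses whose union is such a modulator.

An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which the ends of every edge of $G$ lie on a common root-to-leaf path. Its depth is the largest number of vertices on such a path. The least possible depth is $\td(G)$, and $\tctd(G)$ is the treedepth of the quotient. All our lower bounds hold even if the input includes a width-$r$ tree decomposition of the graph outside the modulator or, for the depth parameters, an elimination forest.

\subsection{Strong Exponential-Time Hypothesis}

SETH~\cite{IP} asserts that there is no $\delta<1$ such that, for every $q$, satisfiability of $n$-variable CNF formulas with at most $q$ literals per clause can be decided in time $\Oh^*(2^{\delta n})$.

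\section{Outline of Main Result}\label{sec:outline}

Consider $r=2$ and $s=1$. A group of variables is represented by a block of $p$ independent vertices, and each assignment to the group by a codeword $y\in\{1,2,\bot\}^p$. All codewords contain $\bot$ equally often, and no codeword arises from another by swapping the two colors. Up to a factor polynomial in $p$, there is still room for $3^p$ codewords.

To test $y$, take an edge $v_1v_2$ and make $v_c$ adjacent to every position at which $y$ differs from $c$. Suppose that neither $v_1$ nor $v_2$ is deleted. Then the block is colored as $y$ prescribes, except that the colors may be swapped and further vertices may be deleted. If every block passes some test, the budget leaves no room for further deletions. Each block then spells out exactly one codeword, up to the swap.

For general $r$, the edge becomes an $r$-clique. For general $s$, each position of the block becomes an $s$-clique. All that remains is to find a gadget of treewidth $r$ which forces one of several $r$-cliques to survive and allows the others to be deleted entirely.

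\section{Lower Bound for Deletion to $r$-Colorable}\label{sec:lb}

Fix $r$, $s$ and $B$ as in Theorem~\ref{thm:main}.

\subsection{Construction of Selectors}

A \emph{deletion edge} between $u$ and $v$ is a copy of $K_{r+1}$ formed by $u$, $v$ and $r-1$ new \emph{inner} vertices. Every solution deletes at least one of its vertices.

For $h\ge1$, the \emph{selector} $S_h$ is built as follows. Let $W$ be a cycle of length $2h+1$ joined to a clique on $r-2$ vertices, and pick distinct vertices $z_1,\dots,z_h$ of the cycle. For each $a\in[h]$:
\begin{itemize}
\item add a new $r$-clique $T_a$, called a \emph{test clique};
\item let $I_a$ consist of $z_a$ and $r-1$ new vertices;
\item put a deletion edge between every vertex of $T_a$ and every vertex of $I_a$.
\end{itemize}
The $a$-th \emph{arm} consists of $T_a$, $I_a$ and the inner vertices of these deletion edges. The arms are disjoint, and the $a$-th arm meets $W$ only in $z_a$.

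\begin{lemma}\label{lem:selector}
The selector $S_h$ has the following properties.
\begin{enumerate}
\item Every solution has cost at least $rh$. If the cost is exactly $rh$, then some test clique contains no deleted vertex.
\item For every $a\in[h]$, every proper $r$-coloring of $T_a$ extends to a solution of cost $rh$ that deletes all other test cliques entirely.
\item A tree decomposition of width at most $r$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any perfect matching between $T_a$ and $I_a$ gives $r$ disjoint deletion edges. Hence every arm contains at least $r$ deleted vertices. If the cost is $rh$, then every arm contains exactly $r$, and nothing outside the arms is deleted. Since $W$ needs $3+(r-2)>r$ colors, it contains a deleted vertex, which must be some $z_a$. Given $v\in T_a$, choose a perfect matching that pairs $v$ with $z_a$. Each of its $r$ deletion edges contains exactly one deleted vertex, so $v$ is not deleted.

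(2) Delete $I_a$ and all $T_{a'}$ with $a'\ne a$, which is $rh$ vertices in total. The graph $W-z_a$ is a path joined to an $(r-2)$-clique, so we can color it with $r$ colors. Color $T_a$ as prescribed and the sets $I_{a'}\setminus\{z_{a'}\}$, $a'\neq a$, arbitrarily. Every deletion edge has exactly one surviving end, and its inner vertices receive the other $r-1$ colors.

(3) Take a width-$2$ decomposition of the cycle and add the $(r-2)$-clique to every bag. Now insert the remaining vertices one by one: first those of the sets $T_a$, then those of the sets $I_a\setminus\{z_a\}$, and then the inner vertices. The earlier neighbors of each inserted vertex form a clique of size at most $r$. This clique lies in some bag, to which we attach a new bag consisting of the clique and the inserted vertex.
\end{proof}

\subsection{The Reduction}

\paragraph{Codewords.}
Let $p$ be a constant, to be chosen later. A \emph{pattern} is a tuple $y=(y_1,\dots,y_p)$ of subsets of $[r]$, each of size at most $s$. Its \emph{weight} is $|y|=\sum_j|y_j|$. Two patterns are \emph{equivalent} if one is obtained from the other by applying the same permutation of $[r]$ to all entries.

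There are $B^p$ patterns, hence at least $B^p/r!$ equivalence classes. Equivalent patterns have the same weight, and there are $ps+1$ possible weights. So some weight $\omega$ is shared by at least $2^g$ classes, where
\begin{equation}\label{eq:g}
g=\left\lfloor\log_2\frac{B^p}{r!\,(ps+1)}\right\rfloor .
\end{equation}
We take $p$ large enough that $g\ge1$. Fix pairwise inequivalent patterns $\kappa(\alpha)$ of weight $\omega$, one for each $\alpha\in\{0,1\}^g$, and call them \emph{codewords}.

\paragraph{Construction setup.}
Let $\sigma$ be a CNF formula with $n$ variables and no empty clause. After adding fewer than $g$ dummy variables, we split the variables into $t=\lceil n/g\rceil$ groups of size $g$. For every variable $x$, add the clause $x\lor\lnot x$ to $\sigma$.

An \emph{option} of a clause $C$ is a pair $(i,\alpha)$, where $\alpha\in\{0,1\}^g$ is an assignment to group $i$ that makes a literal of $C$ true. The number $h_C$ of options satisfies $1\le h_C\le t2^g$. Put $D=t(ps-\omega)$. We now define a graph $G$ and a budget $b$.

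\paragraph{Central cliques.}
Create disjoint $s$-cliques $U_{i,j}$ for $i\in[t]$ and $j\in[p]$, with no edges between them. The cliques $U_{i,1},\dots,U_{i,p}$ form \emph{block} $i$. Let $X$ be the union of all blocks.

\paragraph{Clause gadgets.}
For every clause $C$, add $D+1$ copies of $S_{h_C}$, and index the test cliques of each copy by the options of $C$. In each copy, write the test clique of $(i,\alpha)$ as $\{v_1,\dots,v_r\}$, and for all $c\in[r]$ and $j\in[p]$,
\[
\text{join $v_c$ to $U_{i,j}$ if and only if } c\notin\kappa(\alpha)_j .
\]

\paragraph{Budget.}
Call $rh_C$ the \emph{share} of a selector for $C$. The budget $b$ is $D$ plus the sum of the shares of all selectors. This completes the construction.

\begin{lemma}\label{lem:forward}
If $\sigma$ is satisfiable, then $G$ has a solution of cost at most $b$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_t$ be the restrictions of a satisfying assignment to the groups. In $U_{i,j}$, use every color of $\kappa(\alpha_i)_j$ once and delete the remaining vertices. This deletes $ps-\omega$ vertices per block, so $D$ in total.

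Every clause has an option of the form $(i,\alpha_i)$. In each of its selectors, color the test clique of this option by $v_c\mapsto c$, and extend by Lemma~\ref{lem:selector}(2) at the cost of the selector's share. The other test cliques are deleted, so the only surviving edges between the selector and $X$ run from some $v_c$ to a clique $U_{i,j}$ with $c\notin\kappa(\alpha_i)_j$. The color $c$ is not used on such a clique.
\end{proof}

\begin{lemma}\label{lem:backward}
If $G$ has a solution of cost at most $b$, then $\sigma$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\varphi$ be such a solution, and let $y^i$ be the pattern with entries $y^i_j=\varphi(U_{i,j})\setminus\{\bot\}$. Since each $U_{i,j}$ is a clique, $\varphi$ deletes exactly $ps-|y^i|$ vertices of block $i$. By Lemma~\ref{lem:selector}(1), every selector costs at least its share. Hence at most $D$ vertices of $X$ are deleted, which means
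\begin{equation}\label{eq:total}
|y^1|+\dots+|y^t|\ge t\omega .
\end{equation}
Likewise, at most $D$ selectors cost more than their share.

Consider a clause $C$. One of its $D+1$ selectors costs exactly its share. By Lemma~\ref{lem:selector}(1), this selector has a test clique $\{v_1,\dots,v_r\}$ without deletions, say that of the option $(i,\alpha)$. Then $\pi(c)=\varphi(v_c)$ defines a permutation of $[r]$. If the color $\pi(c)$ occurs on $U_{i,j}$, then $v_c$ is not joined to $U_{i,j}$, and so $c\in\kappa(\alpha)_j$. Therefore
\begin{equation}\label{eq:test}
y^i_j\subseteq\pi\bigl(\kappa(\alpha)_j\bigr)\qquad\text{for all }j\in[p].
\end{equation}

Applying this to $x\lor\lnot x$, for a variable $x$ of group $i$, shows that $|y^i|\le\omega$ for every $i$. By~\eqref{eq:total}, every $y^i$ has weight exactly $\omega$. Hence, for every clause, all inclusions in~\eqref{eq:test} are equalities, and $y^i$ is equivalent to $\kappa(\alpha)$.

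In particular, by the clauses $x\lor\lnot x$, every $y^i$ is equivalent to a codeword $\kappa(\alpha_i)$. The assignment $\alpha_i$ is unique because the codewords are pairwise inequivalent. The option found for an arbitrary clause $C$ thus has the form $(i,\alpha_i)$, so $\alpha_1,\dots,\alpha_t$ together satisfy $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<1$. By~\eqref{eq:g}, $g/p$ tends to $\log_2B$ as $p\to\infty$. We can therefore fix $p$, depending only on $r$, $s$ and $\eps$, such that $g\ge1$ and
\[
\delta:=\frac pg\log_2(B-\eps)<1 .
\]
The codewords are found by brute force in constant time. There are $\Oh(n)$ selectors per clause, each of size $\Oh(n)$, so $(G,b)$ can be built in polynomial time.

Every edge leaving a clique $U_{i,j}$ is part of a join to that clique, so the vertices of $U_{i,j}$ are twins. The graph $G-X$ is a disjoint union of selectors, and Lemma~\ref{lem:selector}(3) provides a tree decomposition of it of width at most $r$. Hence the $U_{i,j}$ form an $s$-modulator of size $tp\le np/g+p$. By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, the assumed algorithm decides $\sigma$ in time $\Oh^*((B-\eps)^{np/g+p})=\Oh^*(2^{\delta n})$.
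\end{proof}

\subsection{Sparse and Dense Settings}

\begin{proof}[Proof of Theorems~\ref{thm:sparse} and~\ref{thm:dense}]
Take $s=1$ and $s=r$, so that $B=r+1$ and $B=2^r$, respectively, and assume $\eps<1$. We show that each of the four algorithms in question would give the algorithm assumed in Theorem~\ref{thm:main}. Let $G$ have $N$ vertices and an $s$-modulator of size $k$ with union $X$.

For $s=1$, the set $X$ is a modulator of size $k$. For $s=r$, each of the $k$ cliques lies in a twinclass, and these twinclasses form a twinclass-modulator of size at most $k$. This proves the two modulator bounds.

For the depth bounds we use the standard fact that every tree decomposition of a graph has a bag whose removal leaves components with at most half of the vertices each. Removing such bags recursively gives, in polynomial time, an elimination forest of $G-X$ of depth $\Oh(r\log N)$. For $s=1$, place the $k$ vertices of $X$ on a path above this forest. For $s=r$, first keep only one vertex of each twinclass, so that at most $k$ vertices of $X$ remain, and then do the same. This gives an elimination forest of $G$, or of its quotient, of depth $k+\Oh(r\log N)$. Finally, $(B-\eps)^{k+\Oh(r\log N)}=\Oh^*((B-\eps)^k)$.
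\end{proof}

\begin{remark}\label{rem:extra}
The construction has two further properties.
\begin{enumerate}
\item For $s\ge2$, each $U_{i,j}$ is an entire twinclass. A twin of $u\in U_{i,j}$ outside this clique would be adjacent to the rest of the clique and thus lie in some $T_a$. It would then have a neighbor in $I_a$, which $u$ does not. So, as in~\cite{HK}, the dense bound needs only twinclasses that are cliques of size at most $r$.
\item If all clauses have at most $q$ literals, then $h_C\le q2^g$. The components of $G-X$ then have bounded size and boundedly many neighbors in $X$. For $s=1$ this gives the hub lower bound of~\cite{EFMR} for $r\ge2$, with the additional guarantee that the components have treewidth at most $r$.
\end{enumerate}
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The bases $r+1$ and $2^r$ have a common explanation: each counts the color sets that can appear on one clique of the modulator. The same holds for every intermediate clique size $s$, and the base $B$ is tight. Indeed, one can try all $B^k$ choices of color sets and solve each remaining bounded-treewidth instance by dynamic programming.

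Our selectors contain $K_{r+1}$, so the proof does not address the question, raised in~\cite{HK}, of what happens when $G-X$ has treewidth below $r$. It would also be interesting to know for which other deletion problems an encoding up to symmetry can replace the usual reference vertices.

\end{document}
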